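\documentclass{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\up}{{\uparrow}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Injections and grafts:\\ binary operations over oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there are only two types of essential minimal operations above a primitive oligomorphic group: binary injections, and grafts along an invariant semilinear order. We also prove a trichotomy for all $\omega$-categorical model-complete cores without algebraicity. Such a structure pp-constructs $K_3$, or pp-constructs $(\Q;\,x>y\vee x>z)$, or has a binary polymorphism which is injective on pairs from a common orbit. In particular, a transitive core without algebraicity whose constraint satisfaction problem is solvable in Datalog has a binary injective polymorphism. This answers a question of Bodirsky positively for transitive cores; with two orbits, Marimon and Pinsker had given a counterexample. We need no Ramsey expansion and no finite boundedness.
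\end{abstract}

\noindent\textbf{MSC classes:} 08A40, 08A70, 20B07, 03C05.

\section{Introduction}

\subsection{Motivation}

Rosenberg's theorem~\cite{Ros} sorts the minimal operations on a finite set into five types. Bodirsky and Chen~\cite{BC} proved a version of it above oligomorphic groups, and Marimon and Pinsker~\cite{MP} treated all permutation groups. Above a transitive oligomorphic group, their theorem leaves a single type of essential minimal operation, the binary one, and says nothing about its behaviour.

That behaviour is what matters for constraint satisfaction problems (CSPs). The Bodirsky--Pinsker conjecture predicts that a reduct of a finitely bounded homogeneous structure has a polynomial-time CSP unless it pp-constructs $K_3$. Most proofs of special cases must first turn an essential polymorphism into a binary \emph{injective} one~\cite{BPi,BJP,MoP,MNP}. An injective polymorphism lets one satisfy disequalities independently of each other, which is also the convexity hypothesis of the Nelson--Oppen method~\cite{NO}.

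Injections have been found under assumptions tailored to the structure at hand. The closest general result we know is due to Bodirsky, Jonsson and Pham~\cite[Theorem 11]{BJP}: a $2$-transitive $\omega$-categorical structure with an essential polymorphism and no constant endomorphism has a binary injective polymorphism. Bodirsky asked whether every $\omega$-categorical structure without algebraicity that is solvable in Datalog has one~\cite[Question 14.2.6 (27)]{Bod}. Marimon and Pinsker~\cite[Section 8]{MP} gave a counterexample, a model-complete core with two orbits.

We determine what can obstruct an injection in two settings: for all primitive oligomorphic groups, and for all cores without algebraicity. Our arguments avoid canonical functions. This is useful because even finitely bounded homogeneous structures need not have suitable Ramsey expansions~\cite{BHK}. We do not settle the Bodirsky--Pinsker conjecture: our theorems produce polymorphisms and hardness, but no algorithms.

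\subsection{Main results}

\subsubsection{The two types theorem}

Let $G$ be a permutation group on $B$, and let $\overline G$ be its closure in $B^B$. Following~\cite{MP}, a \textbf{core clone} with respect to $G$ is a closed clone whose unary part is $\overline G$. It is \textbf{essential} if one of its operations depends on more than one variable.

A \textbf{semilinear order} is a partial order, other than equality, in which the elements below any point form a chain and any two points have a common lower bound. Linear orders are included. We write $\up c=\{x\mid x\ge c\}$.

\begin{definition}
Let $G$ be transitive and oligomorphic, and let $\le$ be a $G$-invariant semilinear order. A binary operation $f$ is a \textbf{graft} at $c$ if
\begin{itemize}
\item $f(x,y)$ does not depend on $y$ when $x\notin\up c$;
\item $f(\eta x,y)$ does not depend on $x$, for every $\eta\in\overline G$ with range in $\up c$.
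\end{itemize}
\end{definition}

Such maps $\eta$ exist by compactness, since every finite set has a lower bound. So a graft in a core clone is a copy of the first projection outside a cone, and a copy of the second projection deep inside it. On $(\Q;<)$, this is the behaviour of the operation $\mathrm{pp}$ of Bodirsky and K\'ara~\cite{BK1}.

\begin{main}[Two types theorem]\label{A}
Let $G$ be a primitive, non-regular, oligomorphic group on a countable set. Every essential core clone with respect to $G$ contains
\begin{enumerate}
\item a binary injective operation, or
\item a graft along a $G$-invariant semilinear order.
\end{enumerate}
Hence, every essential operation minimal above $\overline{\langle G\rangle}$ generates, together with $G$, the same closed clone as an injection or a graft.
\end{main}

An oligomorphic group on an infinite set is never regular. We allow finite sets because the proof covers them too. There neither type can exist, and we recover the theorem of P\'alfy and Szendrei that non-regular primitive groups are collapsing~\cite{PS,KS}.

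\subsubsection{The obstructions to injectivity}

A group has \textbf{no algebraicity} if the pointwise stabiliser of any finite set has only infinite orbits outside that set. Put
\[R_{\min}=\{(x,y,z)\in\Q^3\mid x>y\ \vee\ x>z\}.\]

\begin{main}\label{B}
Let $B$ be a countable $\omega$-categorical model-complete core without algebraicity. Then at least one of the following holds:
\begin{enumerate}
\item $B$ has a binary polymorphism which is injective on
\[D=\{(x,y)\in B^2\mid x\text{ and }y\text{ lie in the same orbit}\};\]
\item $B$ pp-constructs $K_3$;
\item $B$ pp-constructs $(\Q;R_{\min})$, and $\Aut(B)$ preserves a strict partial order on $B$ with an infinite chain.
\end{enumerate}
\end{main}

If $B$ is transitive, then $D=B^2$. Hence a transitive core without algebraicity has a binary injective polymorphism as soon as its CSP is in Datalog (Corollary~\ref{cor:datalog}). The same holds if it has no strict order property and does not pp-construct $K_3$. So the counterexample of~\cite{MP} needs both of its orbits.

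Section~\ref{sec:switch} shows that a failure of injectivity always comes from a disjunction of just two equalities. Sections~\ref{sec:prim} and~\ref{sec:tri} propagate this disjunction through the structure, and prove Theorems~\ref{A} and~\ref{B} respectively. Three tools are borrowed. The link between injections and disjunctions of equalities is classical, cf.~\cite{BJP,Bod}. Iterating an implication until it stabilises is standard in the theory of CSPs, cf.~\cite{MoP}. Choosing a map of minimal range comes from tame congruence theory~\cite{HM}.

\subsection{Preliminaries}

Throughout, $B$ is countable, $G$ is an oligomorphic group on $B$, and $\C$ is a core clone with respect to $G$. For a model-complete core we take $G=\Aut(B)$ and $\C=\Pol(B)$. Unless we say otherwise, an \textbf{operation} is a binary member of $\C$.

We write $s\equiv t$ for tuples in the same $G$-orbit. An \textbf{orbital} is an orbit of pairs, and $(x,z)\in UV$ means that $(x,y)\in U$ and $(y,z)\in V$ for some $y$.

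A relation is \textbf{invariant} if $\C$ preserves it, and \textbf{$G$-invariant} if $G$ does. There are finitely many $G$-invariant relations of each arity. Invariant relations are closed under primitive positive (pp) definitions. Every orbit of tuples is invariant, because the unary part of $\C$ is $\overline G$. For $\C=\Pol(B)$, the non-empty invariant relations are the non-empty pp-definable ones~\cite{BN}. The invariant relation generated by tuples $t_1,\dots,t_n$ is
\[\langle t_1,\dots,t_n\rangle=\{g(t_1,\dots,t_n)\mid g\in\C\text{ is $n$-ary}\}.\]

For an operation $f$, we call $f(c,\cdot)$ its \textbf{column} $c$ and $f(\cdot,b)$ its \textbf{row} $b$. For a pair $e=(a,a')$ we put $f(e,b)=(f(a,b),f(a',b))$, and define $f(c,e)$ likewise. A pair is \textbf{diagonal} if its entries are equal. Since $f(\gamma x,\delta y)$ is an operation for all $\gamma,\delta\in G$, a statement about all operations survives translating the two arguments independently.

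We use the following consequence of K\H onig's lemma, cf.~\cite{Bod}.

\begin{fact}[Compactness]
Consider a set of conditions of the forms $f(u)=f(v)$ and $f(u)\ne f(v)$, where $u,v\in B^2$. If every finite subset is satisfied by an operation, then so is the whole set.
\end{fact}

\begin{fact}[{\cite[Corollary 3.2 and Theorem B]{MP}}]\label{fact:MP}
Suppose that $G$ is transitive and does not act freely. If $\C$ has no essential binary operation, then $\C$ is not essential, and it has a uniformly continuous clone homomorphism to the projections on $\{0,1\}$.
\end{fact}

A structure \textbf{pp-constructs} everything homomorphically equivalent to one of its pp-powers. In particular, it pp-constructs everything homomorphically equivalent to a structure it pp-defines.

\begin{fact}[\cite{BOP}]\label{fact:BOP}
Let $B$ be an $\omega$-categorical model-complete core and $a\in B$. If the clone of polymorphisms fixing $a$ has a uniformly continuous clone homomorphism to the projections on $\{0,1\}$, then $B$ pp-constructs $K_3$.
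\end{fact}

Finally, an equality in a column forces a disequality in a row.

\begin{lemma}\label{lem:cross}
If $f(c,d)=f(c,d')$ and $(w,c)\equiv(d,d')$, then $f((w,c),d)\equiv(d,d')$.
\end{lemma}
\begin{proof}
We have $(f(w,d),f(c,d))=(f(w,d),f(c,d'))$, and $f$ preserves the orbital of $(d,d')$.
\end{proof}

\section{From non-injectivity to switches}\label{sec:switch}

We write $4$-tuples as $(e;r)$, where $e$ and $r$ are pairs. A tuple has \textbf{shape} $(\ne;=)$ if $r$ is diagonal and $e$ is not. It has shape $(O;=)$ if moreover $e\in O$. Other shapes are defined similarly.

\begin{definition}
A \textbf{switch} is an invariant $4$-ary relation in each of whose tuples $(e;r)$ at least one of $e$ and $r$ is diagonal.
\end{definition}

An operation that is injective on $D$ cannot preserve a switch on one orbit with tuples of both shapes $(\ne;=)$ and $(=;\ne)$. The goal of this section is a converse, Proposition~\ref{prop:switch}. The difficulty is that $\ne$ need not be invariant, so we cannot shorten a long disjunction of equalities by imposing disequalities. We impose orbitals instead, and then undo the damage.

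\begin{definition}
Let $A$ be an orbit and $O\subseteq A^2$ a non-diagonal orbital. Put $\Theta(O)=\langle p,(b,b)\rangle$, where $p\in O$ and $b\in A$ are arbitrary. We call $O$ \textbf{recurrent} if for every non-diagonal $e\in\Theta(O)$ and every $b\in A$ there is an operation $h$ with $h(e,b)\in O$.
\end{definition}

\begin{lemma}\label{lem:S}
Suppose that no operation is injective on $D$. Then there are an invariant relation $S$ and tuples $(p;c,c),(b,b;q)\in S$ with the following properties. The entries of $p$ lie in the orbit of $b$, and those of $q$ in the orbit of $c$. The orbitals $O_1$ of $p$ and $O_2$ of $q$ are non-diagonal and recurrent. For all $(e;r)\in S$,
\begin{equation}\label{eq:S}
e\in O_1\ \Rightarrow\ r\text{ is diagonal},\qquad r\in O_2\ \Rightarrow\ e\text{ is diagonal}.
\end{equation}
\end{lemma}
\begin{proof}
The \emph{pattern} of a tuple is the set of pairs of distinct coordinates on which it takes equal values. Call a relation \emph{convex} if the patterns of its tuples have a least element.

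By compactness, there is a finite $X\subseteq D$ on which no operation is injective. The restrictions of operations to $X$ form an invariant relation, each of whose coordinates stays in one orbit. The two projections have disjoint patterns and no tuple has the empty pattern, so this relation is not convex. Let $R$ be a minimal non-empty invariant subrelation that is not convex. Choose $t_1,t_2\in R$ whose patterns are distinct and minimal in $R$.

Suppose that $R'\subseteq R$ is invariant, and contains $t_i$ and a tuple which is unequal on some pair in the pattern of $t_i$. Then $R'=R$. Otherwise $R'$ would be convex, and its least pattern would be strictly smaller than that of $t_i$.

Pick a pair of coordinates lying only in the pattern of $t_2$, and one lying only in the pattern of $t_1$. Let $S$ be the projection of $R$ to these two pairs, and let $(p;c,c)$ and $(b,b;q)$ be the images of $t_1$ and $t_2$. The tuples of $R$ whose first pair lies in $O_1$ form an invariant relation containing $t_1$ but not $t_2$. By the previous paragraph, they are all equal on the second pair. This is the first half of~\eqref{eq:S}.

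Let $e=f(p,b)$ be non-diagonal, and put $s=f(t_1,t_2)$. Then $s$ is unequal on a pair in the pattern of $t_2$, so $\langle s,t_2\rangle=R$. Thus $h(s,t_2)=t_1$ for some $h$, which gives $h(e,b)=p$. Translating the second argument, we can replace $b$ by any point of its orbit. Hence $O_1$ is recurrent. The statements about $O_2$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:upgrade}
Let $A$ be an orbit and $O\subseteq A^2$ a recurrent orbital. Let $Q\subseteq A^4$ be invariant, and suppose that $r$ is diagonal whenever $(e;r)\in Q$ and $e\in O$. If $s_0,s_1,s_2\in Q$ have shapes $(=;=)$, $(O;=)$ and $(=;\ne)$, then $\langle s_0,s_1,s_2\rangle$ is a switch.
\end{lemma}
\begin{proof}
Suppose that $s=g(s_0,s_1,s_2)=(e;r)$, where $g\in\C$ and neither $e$ nor $r$ is diagonal. Then $e\in\Theta(O)$. Choose $\gamma\in G$ such that $\gamma s_0$ and $s_1$ have the same second pair. The tuple $s'=g(s_0,\gamma s_0,s_2)$ lies in $Q$ and has the form $(b,b;r)$.

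By recurrence, there is $h$ with $h(e,b)\in O$. So the first pair of $h(s,s')\in Q$ lies in $O$. Its second pair is the image of $r$ under the injective map $x\mapsto h(x,x)$, and is not diagonal. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:switch}
Suppose that no point stabiliser $G_a$ fixes a second point in the orbit of $a$. If no operation is injective on $D$, then there are an orbit $A$ and a switch $Z\subseteq A^4$ with tuples of all three shapes $(=;=)$, $(\ne;=)$ and $(=;\ne)$.
\end{prop}
\begin{proof}
Take $S$, $(p;c,c)$ and $(b,b;q)$ from Lemma~\ref{lem:S}, and write $q=(d,d')$. Let $W$ be the invariant relation generated by $(b,b;d,d)$ and all tuples $(p;w,c)$ with $(w,c)\in O_2$. Its second pairs lie in $\Theta(O_2)$. Every generator $(e;y,x)$ satisfies
\[\exists x'\ \big(S(e;x,x')\wedge O_2(y,x')\big),\]
so every tuple of $W$ does. By~\eqref{eq:S}, if $(e;e')\in W$ and $e\in O_1$, then $e'\in O_2$. We now find a relation to which Lemma~\ref{lem:upgrade} applies.

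\emph{Case 1: $W$ has a tuple of shape $(=;\ne)$.} Since $O_2$ is recurrent, some operation maps this tuple and $(b,b;d,d)$ to a tuple of shape $(=;O_2)$. Define
\[Q(e;r)\iff\exists e'\ \big(W(e;e')\wedge S(r;e')\big).\]
If $e\in O_1$, then $e'\in O_2$, and $r$ is diagonal by~\eqref{eq:S}. The relation $W$ has tuples of shapes $(O_1;O_2)$, $(=;=)$ and $(=;O_2)$. Extending them by translates of $(b,b;q)$ or $(p;c,c)$ gives tuples of $Q$ of shapes $(O_1;=)$, $(=;\ne)$ and $(=;=)$. So the lemma applies with $O=O_1$.

\emph{Case 2: $W$ has no such tuple.} Define
\[Q(e;y,y')\iff\exists e',x\ \big(S(e';e)\wedge W(e';y,x)\wedge W(e';y',x)\big).\]
If $e\in O_2$, then $e'$ is diagonal, and so $y=x=y'$. Taking $e'=(b,b)$ and $x=d$ shows that $(q;d,d)\in Q$. Taking $e'=p$ and $x=c$ shows that $(c,c;w,w')\in Q$ whenever $(w,c),(w',c)\in O_2$. Here we may have $w=w'$. We may also have $w\ne w'$, since $G_c$ does not fix $w$. So the lemma applies with $O=O_2$.
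\end{proof}

\section{The two types theorem}\label{sec:prim}

In this section $G$ is primitive and non-regular, and $\C$ is essential but contains no injective operation. We first find an operation with both a constant and a non-constant column. Constant columns then define an order, which we show to be semilinear. Finally, we construct a graft.

Point stabilisers are maximal subgroups. So if $G_a$ fixed $b\ne a$, the invariant equivalence $G_x=G_y$ would be non-trivial, hence total, and $G$ would be regular. Thus Proposition~\ref{prop:switch} applies.

By primitivity, every $G$-invariant quasi-order is total (that is, all of $B^2$) or a partial order. Also, every non-diagonal orbital $O$ is connected as an undirected graph. The relation $OO^{-1}$ is reflexive, symmetric and not equality, so $(OO^{-1})^N=B^2$ for some $N$.

\subsection{Finding a constant column}

\begin{lemma}\label{lem:beta}
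There are an invariant reflexive relation $\Gamma$, other than equality, and invariant ternary relations $\beta_1,\beta_2$ such that:
\begin{enumerate}
\item for each $i$, we have $e\in\Gamma$ if and only if $\beta_i(c;e)$ for some $c$;
\item if $i\ne j$, $\beta_i(c;e)$ and $\beta_j(b;r)$, then for every operation $f$ one of $f(e,b)$ and $f(c,r)$ is diagonal;
\item $\beta_1(v;u,u)$ and $\beta_2(u;v,v)$ hold for some $u,v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be as in Proposition~\ref{prop:switch}, containing a tuple of shape $(=;O)$ with $O$ a non-diagonal orbital. Put $\Gamma=\{e\mid\exists c\ Z(e;c,c)\}$ and
\[Z'(e;r)\iff\exists x,m,x'\ \big(O(x,x')\wedge Z(e;x,m)\wedge Z(r;m,x')\big).\]
Since $x\ne x'$, the relation $Z'$ is a switch. Let $\beta_1(c;e)$ be $Z'(e;c,c)\wedge\Gamma(e)$, and let $\beta_2(c;e)$ be $Z'(c,c;e)\wedge\Gamma(e)$.

For (1), take $m=x$ for $\beta_1$ and $m=x'$ for $\beta_2$, and use transitivity to complete the witness. For (2), apply $f$ to the two given tuples of $Z'$. Statement (3) follows from (1) applied to a diagonal pair.
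\end{proof}

All rows and columns of operations preserve $\Gamma$. The graph $\Gamma$ is connected, so a map which sends all pairs in $\Gamma$ to diagonal pairs is constant. Moreover, every finite set lies in a finite $\Gamma$-connected set.

\begin{prop}\label{prop:column}
Some operation has both a constant and a non-constant column.
\end{prop}
\begin{proof}
For an operation $f$, let
\[\R_f=\{(c,b)\mid f(c,r)\text{ is diagonal for all $r$ with }\beta_2(b;r)\}.\]
Write $c\leadsto c'$ if there are $b,b'$ such that $(c,b)\in\R_f$ implies $(c',b')\in\R_f$ for all operations $f$. This implication depends only on the orbitals of $(c,c')$ and $(b,b')$. Hence $\leadsto$ is a $G$-invariant quasi-order.

\emph{Case 1: $\leadsto$ is total.} Composing implications along $(OO^{-1})^N=B^2$, we obtain a non-empty $G$-invariant relation $V$ with the following property: if $(c,b)\in\R_f$ and $(b,b')\in V$, then $(c',b')\in\R_f$ for every $c'$.

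By Fact~\ref{fact:MP}, there is an essential operation $f$. Its columns are not all constant, so $\R_f\ne B^2$. Every point has a $V$-predecessor. So there must be $b$ such that $(c,b)\notin\R_f$ for all $c$. By Lemma~\ref{lem:beta}(1,2), the pair $f(e,b)$ is diagonal for all $e\in\Gamma$, and row $b$ is constant. Some other row is not constant, since $f$ is essential. Swapping the arguments of $f$ gives the required operation.

\emph{Case 2: $\leadsto$ is a partial order.} Fix a point $x_0$. For each non-diagonal orbital $O\subseteq\Gamma$, choose $w_O$ and $c_O$ with $(w_O,x_0)\in O$ and $\beta_1(c_O;w_O,x_0)$. By Lemmas~\ref{lem:cross} and~\ref{lem:beta}(2), for all $f$ and all $(v,v')\in O$,
\begin{equation}\label{eq:down}
f(x_0,v)=f(x_0,v')\ \Rightarrow\ (c_O,v)\in\R_f.
\end{equation}
In particular, $x_0\leadsto c_O$.

We choose $c$ such that $c\leadsto c_O$ holds for no $O$. If $\leadsto$ is equality, then all $c_O$ equal $x_0$, and any other point will do. Otherwise, every point has a strict successor. In that case take a strict successor of a point that is maximal among the finitely many $c_O$.

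Fix a non-diagonal $q\in\Gamma$ and a finite $\Gamma$-connected set $F$. Among the operations $g$ with $g(x_0,q)$ non-diagonal, choose one minimising $|g(c,F)|$. Suppose that this minimum exceeds $1$. Then column $c$ sends some pair in $\Gamma\cap F^2$ to a non-diagonal $r\in\Gamma$. Choose $b$ with $\beta_2(b;r)$, and let $O\subseteq\Gamma$ be the orbital of $(v,v')=g(x_0,q)$.

Let $f$ be any operation with $(c,b)\in\R_f$. Then $f(x,g(x,y))$ takes fewer values on $\{c\}\times F$ than $g$ does. By minimality, $f(x_0,v)=f(x_0,v')$, and so $(c_O,v)\in\R_f$ by~\eqref{eq:down}. This shows $c\leadsto c_O$, contrary to the choice of $c$.

Hence the minimum is $1$ for every $F$. By compactness, there is an operation whose column $c$ is constant and whose column $x_0$ is not.
\end{proof}

\subsection{The semilinear order}

Define $x\le z$ if every operation whose column $z$ is constant also has a constant column $x$. This is a $G$-invariant quasi-order. It is not total by Proposition~\ref{prop:column}, so it is a partial order. We say that an operation is \textbf{supported above} $c$ if all of its columns outside $\up c$ are constant.

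\begin{lemma}\label{lem:support}\leavevmode
\begin{enumerate}
\item For every $c$ and every non-diagonal pair $q$, there is $f$ supported above $c$ with $f(c,q)$ non-diagonal.
\item If column $z$ of $f$ is constant with value $z^*$, then $(z^*,f(x,y))\equiv(z,x)$ for all $x,y$.
\item If $f$ is supported above $c$, the pair $e$ is non-diagonal, and $f(e,b)$ is diagonal, then both entries of $e$ lie in $\up c$.
\item If $\beta_i(c;e)$, then for every $b$ there is $k$ supported above $c$ with $k(e,b)$ diagonal. In particular, if $e$ is non-diagonal, then its entries lie in $\up c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g$ be an operation with $g(c,q)$ non-diagonal, and let $z\notin\up c$. Choose $f$ whose column $z$ is constant and whose column $c$ is not. The orbital of $g(c,q)$ is connected, so there is $\gamma\in G$ with $f(c,\gamma g(c,q))$ non-diagonal. The operation $f(x,\gamma g(x,y))$ keeps the constant columns of $g$, and its column $z$ is constant too. Start with the second projection, repeat this step, and apply compactness.

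(2) Choose $\gamma\in G$ with $\gamma x=y$. The map $t\mapsto f(t,\gamma t)$ lies in $\overline G$ and sends $(z,x)$ to $(z^*,f(x,y))$.

(3) This follows from (2).

(4) Let $j\ne i$. By transitivity, there is a non-diagonal $r$ with $\beta_j(b;r)$. Take $k$ from (1) with $k(c,r)$ non-diagonal, and apply Lemma~\ref{lem:beta}(2). The last statement follows from (3).
\end{proof}

By (4), the order $\le$ is not equality.

\begin{lemma}\label{lem:choice}
One of $\beta_1,\beta_2$, which we call $\beta$, has the following property: for every $c$ there is $x\ge c$ with $\beta(c;x,x)$.
\end{lemma}
\begin{proof}
By transitivity, it suffices to show that the points $u,v$ of Lemma~\ref{lem:beta}(3) are comparable. Suppose that $u\not\le v$. Take a non-diagonal $q=(d,d')$ and $b$ with $\beta_1(b;q)$. Let $f$ be supported above $u$ with $f(u,q)$ non-diagonal.

Applying $f$ to $(v;u,u)$ and $(b;q)$ gives $\beta_1(f(v,b);f(u,q))$. So $f(v,b)\le f(u,d)$ by Lemma~\ref{lem:support}(4). Column $v$ of $f$ is constant, so Lemma~\ref{lem:support}(2) yields $v\le u$.
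\end{proof}

\begin{prop}\label{prop:semilinear}
The order $\le$ is semilinear.
\end{prop}
\begin{proof}
Suppose that $z,c\le c_1$ and $c\not\le z$. We show that $z\le c$. Choose $x\ge c_1$ with $\beta(c_1;x,x)$, and fix a non-diagonal pair $q=(d,d')$.

Call $g$ \emph{admissible} if its column $z$ is constant and $g(c,q)$ is non-diagonal. Admissible operations exist by Lemma~\ref{lem:support}(1). None has a constant column $x$, because $c\le x$. By compactness, there is a finite $\Gamma$-connected $F$ with $|g(x,F)|>1$ for all admissible $g$. Choose an admissible $g$ minimising $|g(x,F)|$.

There is $r\in\Gamma\cap F^2$ such that $e=g(x,r)$ is non-diagonal. Take $b$ with $\beta(b;r)$ and put $c^*=g(c_1,b)$. Then $\beta(c^*;e)$ holds. By Lemma~\ref{lem:support}(4), there is $k$ supported above $c^*$ with $k(e,x)$ diagonal. Consider
\[g'(s,t)=k(g(s,t),s).\]
Its column $z$ is constant, and $|g'(x,F)|<|g(x,F)|$. So $g'$ is not admissible, which means that $k(g(c,q),c)$ is diagonal. By Lemma~\ref{lem:support}(3), we get $c^*\le g(c,d)$.

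Let $z^*$ be the value of column $z$ of $g$. By Lemma~\ref{lem:support}(2), $z\le c_1$ gives $z^*\le c^*$. Hence $z^*\le g(c,d)$, and the same lemma gives $z\le c$.

So the elements below any point form a chain. It follows that having a common lower bound is an equivalence relation. It is $G$-invariant and not equality, so it is total.
\end{proof}

\subsection{Constructing the graft}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $c$. We claim that some operation $f$ supported above $c$ satisfies
\begin{equation}\label{eq:graft}
f(e,b)\text{ is diagonal whenever }x\ge c,\ \beta(x;e)\text{ and }b\in B.
\end{equation}
Let $Y\subseteq B\setminus\up c$ and $F\subseteq B$ be finite. Among the operations whose columns in $Y$ are constant, choose $g$ minimising $\sum_{b\in F}|g(F,b)|$. By compactness, it suffices to show that $g$ satisfies~\eqref{eq:graft} for $e\in F^2$ and $b\in F$.

Suppose that it fails for $x$, $e$ and $b$. By Lemma~\ref{lem:choice} and transitivity, there is $b^-$ with $\beta(b^-;b,b)$. Put $c^*=g(x,b^-)$, so that $\beta(c^*;g(e,b))$. Take $k$ supported above $c^*$ with $k(g(e,b),b)$ diagonal, and put
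\[g'(s,t)=k(g(s,t),t).\]
Each row of $g'$ factors through the same row of $g$, and row $b$ takes fewer values on $F$. For $z\in Y$ we have $x\not\le z$. So by Lemma~\ref{lem:support}(2), the value of column $z$ of $g$ lies outside $\up c^*$, and column $z$ of $g'$ is constant. This contradicts the choice of $g$, and proves the claim.

Now let $\eta\in\overline G$ have range in $\up c$. Every $e\in\Gamma$ satisfies $\beta(x;e)$ for some $x$, and hence $\beta(\eta x;\eta e)$. By~\eqref{eq:graft}, all rows of $f(\eta s,t)$ are constant. So $f$ is a graft along the semilinear order $\le$.

Finally, an essential minimal operation generates with $G$ an essential core clone. Injections and grafts in this clone are essential, so by minimality each of them generates it.
\end{proof}

\section{The obstructions to injectivity}\label{sec:tri}

We now prove Theorem~\ref{B}. Assume that $G=\Aut(B)$ has no algebraicity and that no operation is injective on $D$. Proposition~\ref{prop:switch} gives an orbit $A$ and a switch on it. All points in this section lie in $A$.

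We first make the switch symmetric. It then defines a relation resembling $R_{\min}$, and everything depends on whether an associated digraph has a cycle.

\subsection{Balanced forks}

\begin{definition}
A \textbf{fork} is a triple $(c;a,a')$ with $a\ne a'$. It is \textbf{balanced} if $(c,a)\equiv(c,a')$, and then we call the orbital of $(c,a)$ its \textbf{slope}. Forks $(c;p)$ and $(b;q)$ \textbf{conflict} if, for every operation $f$, one of $f(p,b)$ and $f(c,q)$ is diagonal.
\end{definition}

Conflict is a symmetric relation which depends only on the orbits of the two forks. Tuples $(p;c,c)$ and $(b,b;q)$ of a switch, with $p$ and $q$ non-diagonal, give conflicting forks.

\begin{lemma}\label{lem:balance}
Suppose that $(c;p)$ conflicts with $T$, and let $a\ne c$ be an entry of $p$. Then $T$ conflicts with a balanced fork whose slope is the orbital of $(c,a)$.
\end{lemma}
\begin{proof}
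Let $a'$ be the other entry of $p$. As $G$ has no algebraicity, there is $a''\ne a$ with $(c,a'',a')\equiv(c,a,a')$. Both $(c;a,a')$ and $(c;a'',a')$ conflict with $T$. By transitivity of equality, so does $(c;a,a'')$.
\end{proof}

For an operation $f$ and a fork $T$, call $(c,b)$ \textbf{$T$-active} if $f(p,b)$ is non-diagonal for some $(c;p)\equiv T$.

\begin{lemma}\label{lem:wire}
Suppose that $T$ conflicts with a balanced fork $T'$ of slope $P'$. If $(c,b)$ is $T$-active and $(c',c),(b,b')\in P'$, then $(c',b')$ is $T'$-active.
\end{lemma}
\begin{proof}
Since $T'$ is balanced, there are $d$ and $w$ with $(b;b',d)\equiv T'\equiv(c';w,c)$. The conflict gives $f(c,b')=f(c,d)$. By Lemma~\ref{lem:cross}, the pair $f((w,c),b')$ is non-diagonal.
\end{proof}

\begin{lemma}\label{lem:self}
There are a balanced fork $T$ which conflicts with itself, and points $(a_i)_{i\in\Q}$ such that $(a_i,a_j)$ lies in the slope of $T$ for all $i<j$.
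\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:balance} twice, we get conflicting balanced forks $T_1,T_2$ with slopes $P_1,P_2$. Choose $n\ge0$ such that $\Omega=(P_2P_1)^{n+1}$ satisfies $\Omega\Omega=\Omega$, and put $V=(P_2P_1)^nP_2$. Call a fork $(c_0;p)$ \emph{long} if there is $c$ with $(c_0,c)\in V$ and $(c;p)\equiv T_1$.

Any two long forks $(c_0;p)$ and $(b_0;q)$ conflict. Indeed, let $c$ and $b$ be their witnesses, and suppose that $f(p,b_0)$ is non-diagonal. Then $(c,b_0)$ is $T_1$-active. The word defining $V$ is a palindrome, so $2n+1$ applications of Lemma~\ref{lem:wire} show that $(c_0,b)$ is $T_2$-active. Since $(b;q)\equiv T_1$, the pair $f(c_0,q)$ is diagonal.

The relation $\Omega$ is transitive, and every point has infinitely many $\Omega$-successors because $G$ has no algebraicity. So $\Omega$ has an infinite chain of distinct points. By Ramsey's theorem, some non-diagonal orbital $P\subseteq\Omega$ has an infinite chain. By $\omega$-categoricity, it has a chain indexed by $\Q$.

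Every $(c_0,a)\in P$ extends to a long fork $(c_0;a,a')$, which conflicts with itself. Balance it as in Lemma~\ref{lem:balance}, making the same choice on both sides of the conflict. The result is the required fork $T$, with slope $P$.
\end{proof}

Fix such a fork $T=(c;p)$. Let $P$ be its slope and $O$ the orbital of $p$. Let $\mathcal U$ consist of the diagonal of $A$ and the slopes of all balanced forks that conflict with $T$. Put $U=\bigcup\mathcal U$.

\subsection{The acyclic case}

\begin{prop}\label{prop:acyclic}
If the digraph $PUP$ has no directed cycle (in particular, no loop), then alternative (3) of Theorem~\ref{B} holds.
\end{prop}
\begin{proof}
As $T$ conflicts with itself, $Z=\langle(p;c,c),(c,c;p)\rangle$ is a switch. Let $M(x,y,z)$ be the invariant relation defined by
\begin{multline*}
\exists m,u,u',y_1,y_2,z_1,z_2\ \big(P(m,x)\wedge P(y,y_1)\wedge P(z,z_1)\\
\wedge O(u,u')\wedge Z(u,m;y_1,y_2)\wedge Z(m,u';z_1,z_2)\big).
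\end{multline*}
We show that $(B;M)$ and $(\Q;R_{\min})$ are homomorphically equivalent.

First, $i\mapsto a_i$ is a homomorphism from $(\Q;R_{\min})$. Consider $(x,y,z)=(a_i,a_j,a_l)$ with $j<i$. Choose rationals $j<j'<i'<i$ and $l'>\max(i',l)$, and set
\[y_1=y_2=a_{j'},\qquad m=u'=a_{i'},\qquad z_1=a_{l'}.\]
Since $T$ is balanced, there are $u$ and $z_2$ with $(y_1;u,m)\equiv T\equiv(m;z_1,z_2)$. These points satisfy the formula. The case $l<i$ is symmetric, with $m=u$.

Conversely, suppose that $M(x,y,z)$ holds. As $u\ne u'$, we have $u\ne m$ or $m\ne u'$. Suppose that $u\ne m$. Then $y_1=y_2$, and the fork $(y_1;u,m)$ conflicts with $T$, because $Z$ is a switch containing $(c,c;p)$. Either $y_1=m$ or Lemma~\ref{lem:balance} applies, so $(y_1,m)\in U$ and $(y,x)\in PUP$. If $m\ne u'$, we get $(z,x)\in PUP$ in the same way.

The transitive closure of $PUP$ is a $G$-invariant strict partial order. It has an infinite chain, since $PP\subseteq PUP$. Extend it to a linear order on $B$ and embed that order into $\Q$. This embedding is a homomorphism from $(B;M)$ to $(\Q;R_{\min})$.
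\end{proof}

\subsection{The cyclic case}

\begin{lemma}\label{lem:semigroup}
Let $\mathcal S$ be a semigroup of non-empty $G$-invariant binary relations on $A$, in which the converse of every member is contained in a member. Then some $E\in\mathcal S$ is an equivalence relation such that every member of $\mathcal S$ induces a permutation of $A/E$. Every product with $E$ among its factors is the full preimage of the permutation it induces.
\end{lemma}
\begin{proof}
The semigroup is finite, and all of its members have full domain and range. If $V^{-1}\subseteq V'$, then $VV'$ and $V'V$ are reflexive. A product of reflexive relations contains each of its factors. So $\mathcal S$ has a largest reflexive member $E$, and $EE=E$.

The relations $V'EV$ and $VEV'$ are reflexive members of $\mathcal S$. Hence $V^{-1}EV\subseteq E$ and $VEV^{-1}\subseteq E$. Taking $V=E$ shows that $E$ is symmetric. The two inclusions now say that $V$ induces a permutation of $A/E$. Its full preimage is $EV=VE$.
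\end{proof}

\begin{prop}\label{prop:cyclic}
If $PUP$ has a directed cycle, then $B$ pp-constructs $K_3$.
\end{prop}
\begin{proof}
There is a closed walk labelled by a word $PU_1P\,PU_2P\cdots PU_kP$, where each $U_j\in\mathcal U$. Let $\mathcal W$ be the finite semigroup of pairs of relations generated by
\[(P^{-1},P)\qquad\text{and}\qquad\big((PU_j)^{-1},\,U_jP\big)\quad(1\le j\le k).\]
By Lemma~\ref{lem:wire}, applied once or twice for each generator, the following holds for every operation and every $(V,V')\in\mathcal W$:
\begin{equation}\label{eq:move}
(c_0,b_0)\text{ is $T$-active},\ (c_0,c')\in V,\ (b_0,b')\in V'\ \Rightarrow\ (c',b')\text{ is $T$-active}.
\end{equation}

Each letter of the closed walk is a single orbital. So its converse is contained in the product of the remaining letters, read in cyclic order. Let $\mathcal S_1$ be the semigroup generated by $P$ and the $PU_j$, and $\mathcal S_2$ the one generated by $P$ and the $U_jP$.
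\begin{itemize}
\item Deleting $U_j$ from the cyclic word leaves a word in $\mathcal S_1\cap\mathcal S_2$.
\item Deleting the $P$ just after $U_1$ leaves a word in $\mathcal S_1$.
\item Deleting the $P$ just before $U_1$ leaves a word in $\mathcal S_2$.
\end{itemize}
Thus $\mathcal S_1$ and $\mathcal S_2$ satisfy the hypothesis of Lemma~\ref{lem:semigroup}. The two projections of $\mathcal W$ are $\{V^{-1}\mid V\in\mathcal S_1\}$ and $\mathcal S_2$, so they satisfy it too. Let $E_1$ and $E_2$ be the resulting equivalence relations. Both contain $P^{-1}P$, and hence $O$.

Take $w\in\mathcal W$ whose $i$th coordinate has $E_i$ as a factor for both $i$. Let $n$ be a common exponent of the two finite groups of induced permutations. Then
\[w^n\,(P^{-1},P)^{n-1}=(PE_1,\ E_2P^{-1})\in\mathcal W.\]

Let $K$ be a connected component of $O$, and let $f$ be an operation. We claim that $f$ depends on at most one variable on $K^2$. Suppose that it depends on the first. Then $f(e,b_0)$ is non-diagonal for some $e\in O\cap K^2$ and $b_0\in K$. Choose $c_0$ with $(c_0;e)\equiv T$, so that $(c_0,b_0)$ is $T$-active.

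Let $c'\in K$ and $r\in O\cap K^2$ be arbitrary, and choose $b'$ with $(b';r)\equiv T$. Then $(c_0,c')\in PE_1$ and $(b_0,b')\in E_2P^{-1}$. By~\eqref{eq:move}, the pair $(c',b')$ is $T$-active. Since $T$ conflicts with itself, $f(c',r)$ is diagonal. So $f$ does not depend on its second variable on $K^2$, as claimed.

The transitive closure of $OO^{-1}$ is a power of $OO^{-1}$, so it is an invariant equivalence relation on $A$. Let $K_0\subseteq K$ be one of its classes; it is infinite since $G$ has no algebraicity. Restrict to $K_0$ all polymorphisms preserving $K_0$, and take the closure. We obtain a core clone with respect to the group induced on $K_0$. That group is transitive and oligomorphic, so it does not act freely.

By the claim, this clone has no essential binary operation. By Fact~\ref{fact:MP}, it has a uniformly continuous clone homomorphism to the projections. Every polymorphism fixing a given point of $K_0$ preserves $K_0$, so Fact~\ref{fact:BOP} applies.
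\end{proof}

Propositions~\ref{prop:acyclic} and~\ref{prop:cyclic} together prove Theorem~\ref{B}.

\section{Consequences and sharpness}

\begin{corollary}\label{cor:datalog}
Let $B$ be a countable $\omega$-categorical model-complete core in a finite signature, without algebraicity. If $\mathrm{CSP}(B)$ is solvable in Datalog, then $B$ has a binary polymorphism which is injective on $D$. If $B$ is also transitive, then it has a binary injective polymorphism.
\end{corollary}
\begin{proof}
Solvability in Datalog is preserved by pp-constructions, see~\cite{BR}. It fails for $K_3$~\cite{FV} and for $(\Q;R_{\min})$~\cite{BK2}. So only alternative (1) of Theorem~\ref{B} can hold.
\end{proof}

Theorem~\ref{A} gives a criterion for a group to be \textbf{collapsing}, meaning that it has no essential core clone.

\begin{corollary}\label{cor:collapse}
Let $G$ be a primitive, non-regular, oligomorphic group on a countable set, which preserves no semilinear order. Suppose that the stabiliser of some finite, possibly empty, tuple has a finite orbit with more than one element. Then $G$ is collapsing. In particular, every model-complete core in a finite signature with automorphism group $G$ has an NP-hard CSP.
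\end{corollary}
\begin{proof}
Let $X$ be such an orbit for the tuple $\bar a$. By Theorem~\ref{A}, an essential core clone would contain an injective operation $f$. Composing with an element of $G$, we may assume that $f(\bar a,\bar a)=\bar a$. Then $f$ maps $X^2$ injectively into $X$, which is impossible. Hardness follows from Facts~\ref{fact:MP} and~\ref{fact:BOP}.
\end{proof}

The corollary covers all finite non-regular primitive groups. It covers $\mathrm{Sym}(\mathbb N)$ acting on $k$-element sets for $k\ge2$, where the conclusion is a theorem of Bodirsky and Bodor~\cite[Theorem 8.1]{BB}. It also covers the general linear group of a countably infinite vector space over $\mathbb F_q$, acting on subspaces of finite dimension $k\ge1$, provided $(k,q)\ne(1,2)$. In these infinite examples all orbitals are symmetric, so there is no invariant order.

\begin{remark}
Grafts are much more restrictive than the mere presence of an order. By Lemma~\ref{lem:support}(2), if $f$ is a graft at $c$ and $\eta\in\overline G$ has range in $\up c$, then $(z,\eta x)\equiv(z,\eta x')$ for all $z\notin\up c$ and all $x,x'$. This fails, for example, in the random ordered graph and in the generic permutation. For such structures, every essential core clone contains an injection.
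\end{remark}

\begin{remark}
The alternatives and hypotheses in our theorems are needed.
\begin{itemize}
\item Let $X(x,y,z)$ say that two of $x,y,z$ are equal and the third is larger. Then $(\Q;<,X)$ is a primitive core with a polynomial-time CSP, and it does not pp-construct $K_3$~\cite{BK1,BR}. An injection maps $(0,0,1)$ and $(0,1,0)$ to a triple of distinct points, so it cannot preserve $X$. Thus grafts are needed in Theorem~\ref{A}, and alternative (3) is needed in Theorem~\ref{B}.
\item The core $(\mathbb N;\ne,\ x=y\vee y=z)$ has no binary injective polymorphism and no invariant order. So alternative (2) is needed.
\item The graph $K_2$ shows that the hypothesis on algebraicity cannot simply be dropped from Theorem~\ref{B}. The example in~\cite[Section 8]{MP} shows that $D$ cannot be replaced by $B^2$.
\item The operation $2x-y$ on $\mathbb Z_3$ shows that Theorem~\ref{A} fails for regular groups.
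\end{itemize}
\end{remark}

In the presence of algebraicity, one can still hope for injectivity up to finite fibres.

\begin{prob}
Let $B$ be an $\omega$-categorical model-complete core which pp-constructs neither $K_3$ nor $(\Q;R_{\min})$. Does $B$ have a binary polymorphism which is finite-to-one on $D$?
\end{prob}

\begin{thebibliography}{99}\small
\bibitem{BOP} L.~Barto, J.~Opr\v sal, M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223 (2018).
\bibitem{Bod} M.~Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.
\bibitem{BB} M.~Bodirsky, B.~Bodor. Structures preserved by primitive actions of $S_\omega$. arXiv:2501.03789.
\bibitem{BC} M.~Bodirsky, H.~Chen. Oligomorphic clones. \emph{Algebra Universalis} 57 (2007).
\bibitem{BHK} M.~Bodirsky, J.~Hubi\v cka, M.~Kone\v cn\'y. A counterexample to the Ramsey expansion conjecture. arXiv:2612.28215.
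\bibitem{BJP} M.~Bodirsky, P.~Jonsson, T.~V.~Pham. The complexity of phylogeny constraint satisfaction problems. arXiv:1503.07310.
\bibitem{BK1} M.~Bodirsky, J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57 (2010).
\bibitem{BK2} M.~Bodirsky, J.~K\'ara. A fast algorithm and Datalog inexpressibility for temporal reasoning. \emph{ACM Trans. Comput. Log.} 11 (2010).
\bibitem{BN} M.~Bodirsky, J.~Ne\v set\v ril. Constraint satisfaction with countable homogeneous templates. \emph{J. Logic Comput.} 16 (2006).
\bibitem{BPi} M.~Bodirsky, M.~Pinsker. Minimal functions on the random graph. \emph{Israel J. Math.} 200 (2014).
\bibitem{BR} M.~Bodirsky, J.~Rydval. On the descriptive complexity of temporal constraint satisfaction problems. arXiv:2002.09451.
\bibitem{FV} T.~Feder, M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28 (1998).
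\bibitem{HM} D.~Hobby, R.~McKenzie. \emph{The Structure of Finite Algebras}. American Mathematical Society, 1988.
\bibitem{KS} K.~A.~Kearnes, \'A.~Szendrei. Collapsing permutation groups. \emph{Algebra Universalis} 45 (2001).
\bibitem{MP} P.~Marimon, M.~Pinsker. Minimal operations over permutation groups. arXiv:2410.22060.
\bibitem{MNP} A.~Mottet, T.~Nagy, M.~Pinsker. An order out of nowhere: a new algorithm for infinite-domain CSPs. arXiv:2301.12977.
\bibitem{MoP} A.~Mottet, M.~Pinsker. Smooth approximations and CSPs over finitely bounded homogeneous structures. arXiv:2011.03978.
\bibitem{NO} G.~Nelson, D.~C.~Oppen. Simplification by cooperating decision procedures. \emph{ACM Trans. Program. Lang. Syst.} 1 (1979).
\bibitem{PS} P.~P.~P\'alfy, \'A.~Szendrei. Unary polynomials in algebras II. In \emph{Contributions to General Algebra 2}, 1983.
\bibitem{Ros} I.~G.~Rosenberg. Minimal clones I: the five types. In \emph{Lectures in Universal Algebra}, North-Holland, 1986.
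\end{thebibliography}

\end{document}
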